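\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Hn}{\mathbb H^n}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ex}{\mathrm{Exc}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\ee}{\mathrm e}
\newcommand{\e}{\varepsilon}
\renewcommand{\theta}{\vartheta}

\begin{document}

\title[Height estimate without slicing]
{Height estimate without slicing\\ in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the height estimate of Monti and Vittone for
$\Lambda$-minima of the perimeter in $\Hn$, $n\geq2$. It consists in
integrating a differential inequality for the mollified characteristic
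function along five horizontal segments. The exponent of the excess
improves from $1/(4n+2)$ to $1/(2n+2)$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of the
\emph{height estimate} in the Heisenberg group $\Hn$, see Theorem
\ref{thm:height}. The estimate is due to Monti and Vittone
\cite[Theorem 1.3]{MV}, and it is the main tool in the Lipschitz
approximation of \cite{MS}. The proof in \cite{MV}, the only one known to
us, adapts the Euclidean scheme of Almgren \cite{A}; for that scheme see also
\cite[5.3.4]{F}, \cite{SS}, \cite[Theorem 22.8]{Ma} and
\cite[Theorem A.2]{BEGTZ}. Besides density estimates, it requires a
compactness argument, a coarea formula for intrinsic rectifiable sets, and a
relative isoperimetric inequality that is uniform over a family of slices.

We use none of these three tools. Let $u$ be the characteristic function of
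the set, mollified at scale $\delta$. Up to an error controlled by the excess,
$u$ cannot increase along a horizontal segment that does not lose height,
see Theorem \ref{thm:diff}. Near any boundary point, on the other hand, $u$
takes both a value $\leq1/4$ and a value $\geq3/4$. If the heights of two
boundary points differ by a large multiple of $\delta$, we can thus climb from
$\{u\leq1/4\}$ to $\{u\geq3/4\}$, and this forces the excess to be at least of
order $\delta^{2n+2}$. From the theory of sets of finite perimeter we need only
the Gauss--Green formula. The density estimates are proved in Appendix A.

Several ideas in the argument are known. Mollifying the characteristic
function of a set with almost constant normal goes back to De Giorgi, see
\cite{G}. Monotonicity along horizontal lines, combined with commutators, is
the usual way to study sets whose normal is constant or lies in a cone, see
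\cite{FSSC,MV12} and \cite[Proposition 3.6]{M}. Theorem \ref{thm:diff} is a
quantitative version of that principle. The statement on the values of $u$ is
a weak form of the clean ball property of quasiminimal sets, see \cite{DS} and
\cite[Section 5]{KKLS}.

\medskip

We work in the setting of \cite{MV}. The group $\Hn$ is $\C^n\times\R$ with the
product
\[
 (z,t)*(\zeta,\tau)=\big(z+\zeta,\,t+\tau+2\omega(z,\zeta)\big),
 \qquad \omega(z,\zeta)=\mathrm{Im}\sum_{j=1}^n z_j\bar\zeta_j .
\]
We identify $v\in\C^n$ with $(v,0)\in\Hn$ and associate with it the
left-invariant vector field
\[
 Vf(p)=\frac{d}{ds}f(p*sv)\Big|_{s=0},\quad\text{that is,}\quad
 V=\partial_v+2\omega(z,v)T,\quad T=\partial_t .
\]
The choices $v=\ee_j$ and $v=i\ee_j$ give $X_j=\partial_{x_j}+2y_jT$ and
$Y_j=\partial_{y_j}-2x_jT$, where $z_j=x_j+iy_j$. These fields are an
orthonormal frame of the horizontal bundle $H$. The divergence of
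$\varphi=\sum_j(\varphi_jX_j+\varphi_{n+j}Y_j)$ is
$\dive\varphi=\sum_j(X_j\varphi_j+Y_j\varphi_{n+j})$, and $\nabla_H$ is the
horizontal gradient. For $n\geq2$ we have
\begin{equation}\label{eq:comm}
 4T=Y_2X_2-X_2Y_2 .
\end{equation}

The Kor\'anyi norm $\|(z,t)\|=(|z|^4+t^2)^{1/4}$ defines a left-invariant
distance $d(p,q)=\|p^{-1}*q\|$, see \cite{C}. Its open balls are $B_r(p)$, and
$B_r=B_r(0)$. The Lebesgue measure $|\cdot|$ is invariant under left and right
translations, and $|B_r(p)|=|B_1|r^Q$ with
\[
 Q=2n+2 .
\]
We write $\alpha\lesssim\beta$ when $\alpha\leq c\beta$ for a constant $c$
depending only on $n$.

For a measurable set $E$ and an open set $\Omega$, the \emph{$H$-perimeter} is
\[
 \mu_E(\Omega)=\sup\Big\{\int_E\dive\varphi\,dp:\
 \varphi\in C^1_c(\Omega;H),\ |\varphi|\leq1\Big\},
\]
and we set $P(E)=\mu_E(\Hn)$. When the $H$-perimeter of $E$ is locally finite in
$\Omega$, Riesz' theorem turns $\mu_E$ into a Radon measure on $\Omega$ and
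provides a horizontal unit vector field $\nu_E$, the \emph{inner normal}, such
that
\begin{equation}\label{eq:GG}
 \int_E\dive\varphi\,dp=-\int_\Omega\langle\varphi,\nu_E\rangle\,d\mu_E
 \qquad\text{for all }\varphi\in C^1_c(\Omega;H).
\end{equation}
By $\partial E$ we mean the set of points $p$ such that $E\cap B_r(p)$ and
$B_r(p)\setminus E$ have positive measure for every $r>0$.

\begin{definition}
Let $\Lambda\geq0$ and $r>0$. A set $E$ with locally finite $H$-perimeter in
$\Omega$ is a \emph{$(\Lambda,r)$-minimum} in $\Omega$ if
\[
 \mu_E(B_s(p))\leq\mu_F(B_s(p))+\Lambda|E\Delta F|
\]
whenever $F$ is measurable, $s<r$, and
$E\Delta F\subset\subset B_s(p)\subset\subset\Omega$.
\end{definition}

The \emph{height} $h(z,t)=x_1$ is a group homomorphism, and
$|h(p)-h(q)|\leq d(p,q)$. The cylinders
\[
 C_r=\{w*s\ee_1:\ h(w)=0,\ \|w\|<r,\ |s|<r\}
\]
satisfy, for a constant $k=k(n)\geq1$ that we fix once and for all,
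\begin{equation}\label{eq:k}
 B_{r/k}\subset C_r\subset B_{kr}\qquad\text{for all }r>0.
\end{equation}

\begin{definition}[Cylindrical excess]
With $\nu=-X_1$, we set
\[
 \Ex(E,r,\nu)=\frac1{2r^{2n+1}}\int_{C_r}|\nu_E-\nu|^2\,d\mu_E .
\]
\end{definition}

\begin{theorem}[Height estimate]\label{thm:height}
For every $n\geq2$ there is a constant $c_0=c_0(n)$ such that the following
holds. Let $E\subset\Hn$ be a $(\Lambda,r)$-minimum in $C_{4k^2r}$ with
$\Lambda r\leq1$ and $0\in\partial E$. Then
\begin{equation}\label{eq:height}
 \sup\big\{|h(p)|:p\in\partial E\cap C_r\big\}
 \leq c_0\,r\,\Ex(E,4k^2r,\nu)^{\frac1{2n+2}} .
\end{equation}
\end{theorem}

When the excess is at most $1$, the right-hand side of \eqref{eq:height} is at
most
\[
 c_0\,r\,\Ex(E,4k^2r,\nu)^{\frac1{2(2n+1)}} .
\]
Hence Theorem \ref{thm:height} contains \cite[Theorem 1.3]{MV}, with the same
cylinders and with smallness threshold $\e_0=1$. It is proved in Section
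\ref{sec:height}. The coarea formula of \cite{MV}, which is of independent
interest, is not reproved here.

No such estimate holds for $n=1$, see \cite{MV} and
\cite[Proposition 3.7]{M}. We use $n\geq2$ only to generate $T$ from horizontal
directions orthogonal to $X_1$, in \eqref{eq:comm} and in Lemma
\ref{lem:five}.

\medskip

To state the differential inequality, fix $\eta\in C_c^\infty(B_1)$ with
$\eta\geq0$ and $\int\eta=1$, and let
$\eta_\delta(z,t)=\delta^{-Q}\eta(z/\delta,t/\delta^2)$. For a measurable set
$E$ we define
\[
 u_{E,\delta}(p)=\int_E\eta_\delta(p^{-1}*q)\,dq
 =\int_{\Hn}\chi_E(p*q)\,\eta_\delta(q)\,dq .
\]
This function is smooth, takes values in $[0,1]$, increases with $E$, and
satisfies $u_{\Hn\setminus E,\delta}=1-u_{E,\delta}$.

\begin{theorem}\label{thm:diff}
Let $n\geq2$, let $E$ have locally finite $H$-perimeter in $\Omega$, and let
$B_\delta(p)\subset\Omega$. If $v\in\C^n$, $|v|=1$, and $h(v)\geq0$, then
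\begin{equation}\label{eq:diff}
 Vu_{E,\delta}(p)\lesssim\delta^{-Q}\int_{B_\delta(p)}|\nu_E-\nu|\,d\mu_E .
\end{equation}
\end{theorem}

\noindent
The inequality is one-sided, and no minimality is assumed.

\section{Proof of the differential inequality}

By left invariance we may take $p=0$. For $q=(z,t)$ we have
\[
 (sv)^{-1}*q=\big(z-sv,\ t+2s\,\omega(z,v)\big).
\]
Set $\psi(q)=\omega(z,v)\,\eta_\delta(q)$. Then
\[
 \frac d{ds}\eta_\delta\big((sv)^{-1}*q\big)\Big|_{s=0}
 =-\partial_v\eta_\delta+2\omega(z,v)T\eta_\delta
 =-V\eta_\delta+4T\psi .
\]
By \eqref{eq:comm}, this equals $-\dive Z$ for the horizontal vector field
\[
 Z=\eta_\delta V+(Y_2\psi)X_2-(X_2\psi)Y_2\ \in C_c^\infty(B_\delta;H).
\]
The last two terms are orthogonal to $X_1$, so that
\[
 \langle Z,\nu\rangle=-\eta_\delta\,h(v)\leq0 .
\]
Differentiating under the integral sign and using \eqref{eq:GG}, we obtain
\[
 Vu_{E,\delta}(0)=-\int_E\dive Z\,dq
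 =\int_{B_\delta}\langle Z,\nu_E\rangle\,d\mu_E
 \leq\int_{B_\delta}\langle Z,\nu_E-\nu\rangle\,d\mu_E .
\]
Finally, $\eta_\delta\lesssim\delta^{-Q}$ and
$|\nabla_H\eta_\delta|\lesssim\delta^{-Q-1}$ by scaling, while on $B_\delta$ we
have $|\omega(z,v)|\leq\delta$ and $|\nabla_H\omega(z,v)|=1$. Hence
$|Z|\lesssim\delta^{-Q}$, and \eqref{eq:diff} follows. \qed

\section{Height estimate}\label{sec:height}

We first describe the path along which \eqref{eq:diff} will be integrated, and
then the points that it will join. From now on $n\geq2$.

\subsection{Broken horizontal lines}

\begin{lemma}\label{lem:five}
Every $q\in\Hn$ can be written as $q=v_1*\dots*v_5$ with $v_i\in\C^n$,
\[
 \sum_{i=1}^5|v_i|\leq3\|q\|,\qquad h(v_1)=h(q),\qquad
 h(v_2)=\dots=h(v_5)=0 .
\]
\end{lemma}

\begin{proof}
Let $q=(z,t)$, $w=\frac12|t|^{1/2}\ee_2$, and $v=\pm iw$, with the sign of $t$.
The group law gives
\[
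 v*w*(-v)*(-w)=\big(0,4\omega(v,w)\big)=(0,t).
\]
Thus $q=z*v*w*(-v)*(-w)$, and the lengths of the five factors add up to
$|z|+2|t|^{1/2}\leq3\|q\|$.
\end{proof}

\subsection{Density estimates}

Minimality enters only through the next lemma. It is a form of the standard
density estimates, and its proof is in Appendix A.

\begin{lemma}\label{lem:density}
There are $\rho_0\in(0,1/8)$ and $\theta\in(0,1)$, depending only on $n$, with
the following property. If $E$ is a $(1,1)$-minimum in $\Omega$,
$0<\rho\leq\rho_0$, and $B_\rho(p)\subset\subset\Omega$, then:
\begin{itemize}
\item[i)] $\mu_E(B_\rho(p))\lesssim\rho^{Q-1}$;
\item[ii)] if $p\in\partial E$, there are points $a,b\in B_\rho(p)$ with
$u_{E,\theta\rho}(a)\leq1/4$ and $u_{E,\theta\rho}(b)\geq3/4$.
\end{itemize}
\end{lemma}

\subsection{Proof of Theorem \ref{thm:height}}

The dilation $(z,t)\mapsto(z/r,t/r^2)$ divides heights by $r$, preserves the
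excess, and turns $E$ into a $(\Lambda r,1)$-minimum. We may therefore assume
that $r=1$ and that $E$ is a $(1,1)$-minimum in $C_{4k^2}\supset B_{4k}$.

Let $p\in\partial E\cap C_1$ with $h(p)\neq0$. Then $|h(p)|<1$ and, by
\eqref{eq:k}, $\|p\|<k$. We set
\[
 \rho=\rho_0|h(p)|,\qquad \delta=\theta\rho,\qquad u=u_{E,\delta}.
\]

\emph{Step 1: the path.} Call the two boundary points $0$ and $p$ by the names
$p_-$ and $p_+$, in such a way that $h(p_-)<h(p_+)$. By Lemma
\ref{lem:density} ii), there are $a\in B_\rho(p_-)$ and $b\in B_\rho(p_+)$ with
$u(a)\leq1/4$ and $u(b)\geq3/4$. They satisfy
\[
 h(b)-h(a)\geq|h(p)|-2\rho>0,\qquad d(a,b)\leq k+2\rho .
\]
Write $a^{-1}*b=v_1*\dots*v_5$ as in Lemma \ref{lem:five}, so that
$h(v_i)\geq0$ for every $i$. Let $\gamma:[0,L]\to\Hn$ be the curve from $a$ to
$b$ that runs at unit speed through the five segments
\[
 \{a*v_1*\dots*v_{i-1}*\tau v_i:\ 0\leq\tau\leq1\},\qquad i=1,\dots,5 .
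\]
On each segment we have $d(\gamma(s),\gamma(s'))=|s-s'|$, and
$L\leq3k+6\rho\leq4k$. One endpoint of $\gamma$ lies in $B_\rho$ and
$8\rho<1\leq k$. Therefore
\[
 B_\delta(\gamma(s))\subset B_{3k+8\rho}\subset\subset B_{4k}
 \qquad\text{for all }s\in[0,L].
\]

\emph{Step 2: integration.} On each segment, Theorem \ref{thm:diff} with
$v=v_i/|v_i|$ bounds the derivative of $u\circ\gamma$ from above. Hence
\begin{equation}\label{eq:climb}
 \frac12\leq u(b)-u(a)\lesssim\delta^{-Q}
 \int_0^L\!\!\int_{B_\delta(\gamma(s))}|\nu_E-\nu|\,d\mu_E\,ds .
\end{equation}
By Lemma \ref{lem:density} i),
\begin{equation}\label{eq:mass}
 \int_0^L\mu_E\big(B_\delta(\gamma(s))\big)\,ds\lesssim\delta^{Q-1}.
\end{equation}
Each of the five segments spends time at most $2\delta$ within distance
$\delta$ of any given point. By Fubini's theorem,
\begin{equation}\label{eq:overlap}
\begin{split}
 \int_0^L\!\!\int_{B_\delta(\gamma(s))}|\nu_E-\nu|^2\,d\mu_E\,ds
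 &\leq10\,\delta\int_{B_{4k}}|\nu_E-\nu|^2\,d\mu_E\\
 &\lesssim\delta\,\Ex(E,4k^2,\nu).
\end{split}
\end{equation}
We apply the Cauchy--Schwarz inequality to the double integral in
\eqref{eq:climb}. By \eqref{eq:mass} and \eqref{eq:overlap},
\[
 1\lesssim\delta^{-Q}\,\delta^{(Q-1)/2}\big(\delta\,\Ex(E,4k^2,\nu)\big)^{1/2},
 \qquad\text{that is,}\qquad \delta^Q\lesssim\Ex(E,4k^2,\nu).
\]
Since $\delta=\theta\rho_0|h(p)|$ and $Q=2n+2$, this is \eqref{eq:height}.
\qed

\section{Appendix A}

We prove Lemma \ref{lem:density}. The first lemma below is the
pseudo-Poincar\'e inequality, together with its use by Coulhon and Saloff-Coste
\cite{CSC} to obtain the isoperimetric inequality. The comparison argument
that follows it is classical, see \cite[Theorem 21.11]{Ma} for the Euclidean
case.

\begin{lemma}\label{lem:iso}
Let $F\subset\Hn$ satisfy $0<|F|<\infty$ and $P(F)<\infty$. Then
\begin{equation}\label{eq:pseudo}
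 \int_F(1-u_{F,\delta})\,dp\leq3\delta P(F)\qquad\text{for all }\delta>0,
\end{equation}
and $|F|^{1-1/Q}\lesssim P(F)$.
\end{lemma}

\begin{proof}
Let $N(q)=\int|\chi_F(p*q)-\chi_F(p)|\,dp$. By right invariance of the measure,
$N(q*q')\leq N(q)+N(q')$. Take $v\in\C^n$ and $\varphi\in C^1_c(\Hn)$ with
$|\varphi|\leq1$. The functions $\varphi_s(p)=\varphi(p*(-sv))$ satisfy
$\partial_s\varphi_s=-V\varphi_s=-\dive(\varphi_sV)$. Hence
\[
\begin{split}
 \int\varphi(p)\big(\chi_F(p*v)-\chi_F(p)\big)\,dp
 &=\int_F(\varphi_1-\varphi_0)\,dp\\
 &=-\int_0^1\!\!\int_F\dive(\varphi_sV)\,dp\,ds\leq|v|P(F).
\end{split}
\]
So $N(v)\leq|v|P(F)$, and Lemma \ref{lem:five} gives $N(q)\leq3\|q\|P(F)$ for
all $q\in\Hn$. The left-hand side of \eqref{eq:pseudo} is at most
$\int\eta_\delta(q)N(q)\,dq$, and \eqref{eq:pseudo} follows.

For $\delta=(2\|\eta\|_\infty|F|)^{1/Q}$ we have $u_{F,\delta}\leq1/2$
everywhere. Then \eqref{eq:pseudo} yields $|F|\leq6\delta P(F)$, which is the
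second claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:density}]
We may assume $p=0$. For $0<s\leq\rho$, let $E_s=E\cap B_s$ and $m(s)=|E_s|$.
The function $m$ is Lipschitz and
\[
 m'(s):=\liminf_{\e\to0^+}\frac{m(s)-m(s-\e)}{\e}\leq Q|B_1|s^{Q-1}.
\]

\emph{Step 1: proof of} i). The norm is smooth away from $0$, and its
horizontal gradient has length at most $1$. So for $0<\e<s$ there is
$\zeta_\e\in C_c^\infty(B_s;[0,1])$ with $\zeta_\e=1$ on $B_{s-\e}$ and
$|\nabla_H\zeta_\e|\leq2/\e$. Let $\varphi\in C^1_c(\Hn;H)$ with
$|\varphi|\leq1$. We apply \eqref{eq:GG} to $\zeta_\e\varphi$. The term
$\int_E\langle\nabla_H\zeta_\e,\varphi\rangle\,dp$ has absolute value at most
$2(m(s)-m(s-\e))/\e$, and letting $\e\to0$ we find
\begin{equation}\label{eq:cut}
 \Big|\int_{E_s}\dive\varphi\,dp
 +\int_{B_s}\langle\varphi,\nu_E\rangle\,d\mu_E\Big|\leq2m'(s).
\end{equation}
In particular, $P(E_s)\leq\mu_E(B_s)+2m'(s)$.

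Now choose $\sigma\in(\rho,1)$ with $B_\sigma\subset\subset\Omega$. Combining
\eqref{eq:cut} with \eqref{eq:GG} for $\varphi$ supported in $B_\sigma$, we get
\[
 \mu_{E\setminus B_s}(B_\sigma)\leq\mu_E(B_\sigma\setminus B_s)+2m'(s).
\]
By minimality, $\mu_E(B_\sigma)\leq\mu_{E\setminus B_s}(B_\sigma)+m(s)$.
It follows that
\begin{equation}\label{eq:compare}
 \mu_E(B_s)\leq2m'(s)+m(s),\qquad P(E_s)\leq4m'(s)+m(s).
\end{equation}
Both right-hand sides are $\lesssim s^{Q-1}$. This proves i), and it shows that
$P(E_\rho)\lesssim\rho^{Q-1}$.

\medskip

\emph{Step 2: proof of} ii). Since $0\in\partial E$, we have $m(s)>0$ for all
$s>0$. By Lemma \ref{lem:iso} and \eqref{eq:compare},
\[
 m^{1-1/Q}\lesssim m'+m\leq m'+|B_1|^{1/Q}\rho_0\,m^{1-1/Q}
 \qquad\text{on }(0,\rho].
\]
We fix $\rho_0\in(0,1/8)$ so small that the last term can be absorbed. Then the
function $m^{1/Q}$, which is locally Lipschitz on $(0,\rho]$, satisfies
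$(m^{1/Q})'\gtrsim1$ almost everywhere. Therefore $|E_\rho|\gtrsim\rho^Q$ and,
by Step 1, $\rho P(E_\rho)\lesssim|E_\rho|$.

We can thus fix $\theta=\theta(n)\in(0,1)$ such that
$3\theta\rho P(E_\rho)\leq|E_\rho|/4$. By \eqref{eq:pseudo}, the mean of
$1-u_{E_\rho,\theta\rho}$ over $E_\rho$ is at most $1/4$. Hence there is a point
$b\in E_\rho$ with
\[
 u_{E,\theta\rho}(b)\geq u_{E_\rho,\theta\rho}(b)\geq3/4 .
\]
The set $\Hn\setminus E$ is also a $(1,1)$-minimum in $\Omega$ and has the same
boundary as $E$. The same argument applied to it gives the point $a$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} F.~J. Almgren, Jr.,
Existence and regularity almost everywhere of solutions to elliptic
variational problems among surfaces of varying topological type and
singularity structure. \emph{Ann. of Math. (2) 87} (1968), 321--391.

\bibitem{BEGTZ} S. Bortz, M. Engelstein, M. Goering, T. Toro, and Z. Zhao,
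Two phase free boundary problem for Poisson kernels. arXiv:1908.03033.

\bibitem{CSC} T. Coulhon and L. Saloff-Coste,
Isop\'erim\'etrie pour les groupes et les vari\'et\'es.
\emph{Rev. Mat. Iberoamericana 9} (1993), 293--314.

\bibitem{C} J. Cygan,
Subadditivity of homogeneous norms on certain nilpotent Lie groups.
\emph{Proc. Amer. Math. Soc. 83} (1981), 69--70.

\bibitem{DS} G. David and S. Semmes,
Quasiminimal surfaces of codimension $1$ and John domains.
\emph{Pacific J. Math. 183} (1998), 213--277.

\bibitem{F} H. Federer,
\emph{Geometric measure theory}. Springer, 1969.

\bibitem{FSSC} B. Franchi, R. Serapioni, and F. Serra Cassano,
Rectifiability and perimeter in the Heisenberg group.
\emph{Math. Ann. 321} (2001), 479--531.

\bibitem{G} E. Giusti,
\emph{Minimal surfaces and functions of bounded variation}. Birkh\"auser, 1984.

\bibitem{KKLS} J. Kinnunen, R. Korte, A. Lorent, and N. Shanmugalingam,
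Regularity of sets with quasiminimal boundary surfaces in metric spaces.
\emph{J. Geom. Anal. 23} (2013), 1607--1640.

\bibitem{Ma} F. Maggi,
\emph{Sets of finite perimeter and geometric variational problems}.
Cambridge University Press, 2012.

\bibitem{M} R. Monti,
Lipschitz approximation of $H$-perimeter minimizing boundaries.
\emph{Calc. Var. Partial Differential Equations 50} (2014), 171--198.

\bibitem{MS} R. Monti and G. Stefani,
Improved Lipschitz approximation of $H$-perimeter minimizing boundaries.
\emph{J. Math. Pures Appl. 108} (2017), 372--398.

\bibitem{MV12} R. Monti and D. Vittone,
Sets with finite $H$-perimeter and controlled normal.
\emph{Math. Z. 270} (2012), 351--367.

\bibitem{MV} R. Monti and D. Vittone,
Height estimate and slicing formulas in the Heisenberg group.
\emph{Anal. PDE 8} (2015), 1421--1454; arXiv:1410.1763.

\bibitem{SS} R. Schoen and L. Simon,
A new proof of the regularity theorem for rectifiable currents which minimize
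parametric elliptic functionals.
\emph{Indiana Univ. Math. J. 31} (1982), 415--434.

\end{thebibliography}

\end{document}
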